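\documentclass[letterpaper]{amsart}
\usepackage{mathtools,amssymb}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{booktabs}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmAlph}{Theorem}
\renewcommand{\thethmAlph}{\Alph{thmAlph}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\spn}{span}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}

\title[The higher-dimensional Hopf--Freudenthal theorem]{A short proof of the higher-dimensional Hopf--Freudenthal theorem}
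\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20J05, 20J06, 20F65}

\begin{document}

\begin{abstract}
Let $G$ be a countable group and $\bbF$ a field, and suppose that $H^k(G,\bbF G)$ vanishes for $k<n$. Margolis proved that $H^n(G,\bbF G)$ has dimension $0$, $1$ or $\infty$, and that dimension $1$ forces $G$ to be a coarse Poincar\'e duality group. We give a short proof of his theorem, including its refinement concerning invariant subspaces. Both duality maps and both chain homotopies come from one elementary comparison lemma. We also prove the statements about dimension using only $\bbF G$-modules and equivariant maps.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this article is to give a short proof of a theorem of Margolis on cohomology with group ring coefficients. Hopf~\cite{Hop44} and Freudenthal~\cite{Fre45} showed that a finitely generated group with more than two ends has infinitely many. In cohomological terms, $H^1(G,\bbF_2G)$ is infinite-dimensional as soon as its dimension exceeds one. Farrell~\cite{Far74,Far75} found analogues in higher degrees for groups satisfying finiteness conditions, and Margolis removed these conditions:

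\begin{thmAlph}[{\cite[Theorem A]{Mar24}}]\label{thm:intro}
Let $G$ be a countable group, $\bbF$ a field and $n\geq 0$ an integer such that $H^k(G,\bbF G)=0$ for every $k<n$.
\begin{enumerate}
\item The dimension of $H^n(G,\bbF G)$ over $\bbF$ is $0$, $1$ or $\infty$.
\item If it is $1$, then $G$ is a coarse Poincar\'e duality group of dimension $n$ over $\bbF$.
\item If it is countable and $H^n(G,\bbF G)$ contains a non-zero finite-dimensional $G$-invariant subspace, then it is $1$.
\end{enumerate}
\end{thmAlph}

Coarse Poincar\'e duality is due to Kapovich--Kleiner~\cite{KK05}. It asks for a chain homotopy equivalence between chains and finitely supported cochains which moves supports a bounded distance, but which need not be equivariant.

The proof in~\cite{Mar24} rests on a theory of homological algebra over metric spaces. We work instead with an ordinary free resolution $P_\bullet$ of the trivial $\bbF G$-module. We allow those linear maps $\phi$ for which, given $m$, the elements $g^{-1}\phi(gm)$ span a finite-dimensional space. The usual comparison lemma for resolutions holds for such maps (Proposition~\ref{prop:comparison}), and it turns a non-zero class $\alpha$ in a finite-dimensional invariant subspace of $H^n(G,\bbF G)$ into a chain map $f:P_\bullet\to P^{n-\bullet}$ to the dual complex.

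The difficulty is to go back, since the terms of $P^{n-\bullet}$ may be infinite products and need not be free. Our main observation is that it suffices to map out of the dual of a \emph{finite} subcomplex $K_\bullet\leq P_\bullet$ on which $\alpha$ is non-zero. This dual is free, so the same lemma supplies the last arrow in
\begin{equation}\label{eqn:intro}
P_\bullet\xrightarrow{\ f\ }P^{n-\bullet}\longrightarrow K^{n-\bullet}\longrightarrow P_\bullet
\end{equation}
and shows that the composition is homotopic to the identity. Because $K^{n-\bullet}$ is finitely generated, $G$ is of type $FP_\infty$ over $\bbF$. We can then transpose the homotopy, and Theorem~\ref{thm:intro} follows.

Margolis expresses the belief that part (1) cannot be proved in this generality with $\bbF G$-modules and equivariant maps alone~\cite[\S1]{Mar24}. The finite subcomplex $K_\bullet$ also yields such a proof, of both (1) and (3), which we give in Section~\ref{sec:equivariant}.

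\subsection*{Comparison to earlier work}
The plan of constructing $f$, finding a left homotopy inverse, deducing finiteness and then dualising is that of~\cite[\S12]{Mar24}. So is the use of Gray's argument~\cite{Gra66} on derived limits to exploit countable dimension. What is new is the factorisation~\eqref{eqn:intro}, and the way in which it and the comparison lemma replace the theory listed in Table~\ref{table}. We take from~\cite{Mar24} the definition of a coarse Poincar\'e duality group, but none of its results. Our method needs a group, and we do not reprove the variant for metric spaces~\cite[Theorem B]{Mar24}, which has since been applied by Heim--Thomas~\cite{HT26}.

\begin{table}[ht]
\centering
\begin{tabular}{p{0.19\textwidth}p{0.42\textwidth}p{0.29\textwidth}}
\toprule
Task & Tools in~\cite{Mar24} & Tools here\\
\midrule
Controlling non-equivariant maps & Filtered modules and projective resolutions over metric spaces (\S\S3--6) & Definition~\ref{defn:ce} and Proposition~\ref{prop:comparison}\\
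\midrule
A left inverse of $f$ & Locally finite homology, universal coefficients, diagonal approximations and cap products (\S\S7, 11) & Proposition~\ref{prop:comparison}, applied to $K^{n-\bullet}$\\
\midrule
Finiteness & Coarse cohomological dimension, uniform acyclicity and a change of resolution (\S\S8, 9, 12) & Equation~\eqref{eqn:fg}\\
\midrule
A right inverse of $f$ & Duals, and uniform preimages for coboundary maps (\S\S5, 9) & Transposition and Proposition~\ref{prop:comparison}\\
\bottomrule
\end{tabular}
\medskip
\caption{The two proofs of Theorem~\ref{thm:intro}.}\label{table}
\end{table}

Our condition on maps is the analogue over a field of Dranishnikov's \emph{coarse equivariance} of cochains~\cite{Dra13}, and we use his term. Margolis uses a similar condition in constructing $f$~\cite[Lemma 12.15]{Mar24}. Other algebraic treatments of coarse geometry are due to Sauer~\cite{Sau06}, Li~\cite{Li18} and Weis~\cite{Wei26}, and Banerjee--Okun~\cite{BO23} give a criterion for coarse Poincar\'e duality based on cap and slant products. Our finiteness argument is in the spirit of Brown's criterion~\cite{Bro87}. The computation of $\Ext^k_{\bbF G}(V,\bbF G)$ for finite-dimensional $V$ in Section~\ref{sec:equivariant} goes back to Farrell~\cite{Far75}; see~\cite[Lemma 2]{Hil13}.

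\subsection*{Outline of article}
Section~\ref{sec:prelim} fixes notation and recalls coarse Poincar\'e duality. We prove the comparison lemma in Section~\ref{sec:ce} and Theorem~\ref{thm:intro} in Section~\ref{sec:main}. Section~\ref{sec:equivariant} contains the equivariant argument and is not needed for Theorem~\ref{thm:intro}. The subcomplex $K_\bullet$ is found in Appendix~\ref{sec:limits}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\bbF$ is a field and $G$ is a countable group with a proper left-invariant metric. We write $N_r(\cdot)$ for closed $r$-neighbourhoods. \emph{Modules} are left $\bbF G$-modules. The words \emph{free} and \emph{finitely generated} refer to $\bbF G$, while \emph{linear}, \emph{span} and \emph{dimension} refer to $\bbF$. Finite sets count as countable. The boundary maps of a complex are always equivariant, but chain maps and homotopies are only assumed to be linear.

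\subsection{Duals and transposes}\label{sec:duals}
The dual $M^*\coloneqq\Hom_{\bbF G}(M,\bbF G)$ of a module $M$ is a module via $(g\beta)(m)=\beta(m)g^{-1}$. For a chain complex $P_\bullet$, let $P^{n-\bullet}$ be the chain complex with $P_{n-k}^*$ in degree $k\in\bbZ$ and boundary map $\beta\mapsto\beta\circ\partial$. If $P_\bullet$ is a free resolution of the trivial module $\bbF$, then
\[
H_k(P^{n-\bullet})=H^{n-k}(G,\bbF G).
\]

Suppose $M$ is free with finite basis $B$. The elements $gb$, for $g\in G$ and $b\in B$, form a linear basis of $M$. We call $gb$ a \emph{cell located at $g$}, and write $\supp(m)$ for the set of locations of the cells occurring in $m$. The module $M^*$ is free on the dual basis $\{b^*\}$. If we pair $\beta\in M^*$ with $m\in M$ by taking the coefficient of $1$ in $\beta(m)$, then the cells $gb^*$ are dual to the cells $gb$. Thus $M^*$ is the space of finitely supported cochains on $M$, and $M^{**}=M$.

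A linear map $\phi:M\to N$ between finitely generated free modules has \emph{finite displacement} if there is an $r$ with $\supp(\phi(m))\subseteq N_r(\supp(m))$ for all $m$. Equivalently, the matrix of $\phi$ has non-zero entries only at pairs of cells located at most $r$ apart. This condition is symmetric and balls are finite, so the transposed matrix defines a finite displacement map $\phi^*:N^*\to M^*$. We have $(\psi\phi)^*=\phi^*\psi^*$ and $\phi^{**}=\phi$. An equivariant map $M\to N$ has finite displacement, and its transpose is its usual dual.

\subsection{Coarse Poincar\'e duality groups}
By~\cite[Definitions 12.1 and 12.5]{Mar24}, $G$ is a \emph{coarse Poincar\'e duality group of dimension $n$ over $\bbF$} if some proper finite-height projective $\bbF$-resolution $\mathbf C_\bullet$ over the metric space $G$ is chain homotopy equivalent to its compactly supported dual $\mathbf C_c^{n-\bullet}$, by maps and homotopies of finite displacement. (This is stated there for $n\geq1$; we read it verbatim when $n=0$.) We only need the following instance of the definition.

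\begin{lem}\label{lem:definition}
Let $P_\bullet$ be a resolution of $\bbF$ by finitely generated free modules, beginning with the augmentation $P_0=\bbF G\to\bbF$. Suppose that $P_\bullet$ and $P^{n-\bullet}$ are chain homotopy equivalent, by maps and homotopies having finite displacement in each degree. Then $G$ is a coarse Poincar\'e duality group of dimension $n$ over $\bbF$.
\end{lem}

\begin{proof}
We unwind the terms in the definition. Make $P_k$ a free $\bbF$-module over $G$, with the cells as basis, location as control function, and the filtration in which all cells of $P_k$ appear at stage $k$. It then has finite height, and it is proper because a bounded set carries finitely many of its cells. Each stage of the filtration meets finitely many degrees, so all bounds may be checked one degree at a time. The boundary maps have finite displacement.

It remains to check weak uniform acyclicity~\cite[Definition 6.5]{Mar24}. This asks first for a $0$-chain of augmentation $1$ uniformly close to each $g\in G$, and we take $g\in P_0$. It also asks that reduced $k$-cycles supported in $N_r(g)$ bound chains supported in $N_s(g)$, with $s$ depending only on $k$ and $r$. For $g=1$ these cycles form a finite-dimensional space, so we obtain $s$ by filling a basis. Translating deals with all other $g$.

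Finally, the compactly supported dual is $P^{n-\bullet}$ by Section~\ref{sec:duals}. The signs placed on coboundary maps in~\cite{Mar24} are removed by multiplying by $\pm1$ in each degree.
\end{proof}

\section{Coarsely equivariant maps}\label{sec:ce}
\emph{We describe a class of linear maps between arbitrary modules which agrees with the finite displacement maps on finitely generated free modules. Proposition~\ref{prop:comparison} extends the comparison lemma \cite[Lemma I.7.4]{Bro82} to this class.}
\vspace{.3cm}

\begin{defn}\label{defn:ce}
A linear map $\phi:M\to N$ between modules is \emph{coarsely equivariant} if
\[
W_\phi(m)\coloneqq\spn\{g^{-1}\phi(gm)\mid g\in G\}
\]
is finite-dimensional for every $m\in M$.
\end{defn}

Equivariant maps are coarsely equivariant, and so are all linear maps to a finite-dimensional module. From now on, $\simeq$ means chain homotopic by a coarsely equivariant homotopy.

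\begin{lem}\label{lem:ce}\leavevmode
\begin{enumerate}
\item\label{item:compose} Linear combinations and compositions of coarsely equivariant maps are coarsely equivariant.
\item\label{item:generators} It suffices to check Definition~\ref{defn:ce} for $m$ in a generating set of $M$.
\item\label{item:image} The image of a finitely generated module under a coarsely equivariant map lies in a finitely generated submodule.
\item\label{item:fd} A linear map between finitely generated free modules is coarsely equivariant if and only if it has finite displacement.
\end{enumerate}
\end{lem}

\begin{proof}
(\ref{item:compose}): Linear combinations are clear. If $w_1,\dots,w_l$ span $W_\phi(m)$, then $\phi(gm)$ is a linear combination of the $gw_i$, so $W_{\psi\phi}(m)\subseteq\sum_iW_\psi(w_i)$.

(\ref{item:generators}): We have $W_\phi(gm)=gW_\phi(m)$ and $W_\phi(\lambda m+m')\subseteq W_\phi(m)+W_\phi(m')$ for $\lambda\in\bbF$.

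(\ref{item:image}): If $m_1,\dots,m_l$ generate $M$, then $\phi(M)$ is spanned by the elements $\phi(gm_i)\in gW_\phi(m_i)$.

(\ref{item:fd}): Let $B$ be a basis of the domain. The elements $g^{-1}\phi(gb)$, for $g\in G$ and $b\in B$, span a finite-dimensional space exactly when their supports lie in a single ball $N_r(1)$. This says that $\supp(\phi(gb))\subseteq N_r(g)$ for every cell $gb$. Now apply (\ref{item:generators}).
\end{proof}

\begin{prop}\label{prop:comparison}
Let $L_\bullet$ be a complex of free modules with $L_k=0$ for $k<0$, and let $E_\bullet$ be a complex of modules with $H_k(E_\bullet)=0$ for $k>0$. Every coarsely equivariant map $\theta:H_0(L_\bullet)\to H_0(E_\bullet)$ is induced by a coarsely equivariant chain map $L_\bullet\to E_\bullet$, which is unique up to $\simeq$.
\end{prop}

\begin{proof}
We first prove a lifting property. Let $F$ be free with basis $B$, let $\pi:M\to N$ be equivariant, and let $\phi:F\to N$ be coarsely equivariant with values in $\im(\pi)$. Choose a linear section $s:\im(\pi)\to M$ of $\pi$, and define a linear map $\widetilde\phi:F\to M$ by
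\[
\widetilde\phi(gb)\coloneqq g\,s\bigl(g^{-1}\phi(gb)\bigr)\qquad(g\in G,\ b\in B).
\]
Then $\pi\widetilde\phi=\phi$, and $\widetilde\phi$ is coarsely equivariant because $W_{\widetilde\phi}(b)=s(W_\phi(b))$.

The usual induction now applies. Obtain $\phi_0$ by lifting $L_0\to H_0(L_\bullet)\xrightarrow{\theta}H_0(E_\bullet)$ to the $0$-cycles of $E_\bullet$. Once $\phi_k$ is defined, $\phi_k\partial$ takes values in boundaries. This holds by construction if $k=0$, and because $\partial\phi_k\partial=0$ if $k>0$. Lifting $\phi_k\partial$ through $\partial$ gives $\phi_{k+1}$.

For uniqueness, let $\psi$ be a coarsely equivariant chain map inducing zero on $H_0$, and put $h_k=0$ for $k<0$. Suppose $\psi=\partial h+h\partial$ in degrees below $k$. Then $\psi_k-h_{k-1}\partial$ takes values in boundaries, by assumption if $k=0$, and because it takes values in cycles if $k>0$. Lifting it through $\partial$ gives $h_k$.
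\end{proof}

\section{Coarse Poincar\'e duality}\label{sec:main}
\emph{In this section we construct the factorisation~\eqref{eqn:intro} and deduce Theorem~\ref{thm:intro}.}
\vspace{.3cm}

If $H^n(G,\bbF G)$ is non-zero and finite-dimensional, it can itself serve as the subspace $V$ below. All three parts of Theorem~\ref{thm:intro} therefore follow from:

\begin{thm}\label{thm:main}
Suppose that $H^k(G,\bbF G)=0$ for $k<n$, and that $H^n(G,\bbF G)$ has countable dimension and contains a non-zero finite-dimensional $G$-invariant subspace $V$. Then:
\begin{enumerate}
\item\label{item:fp} $G$ is of type $FP_\infty$ over $\bbF$;
\item\label{item:dim} $H^n(G,\bbF G)$ is one-dimensional and $H^k(G,\bbF G)=0$ for $k\neq n$;
\item\label{item:pd} $G$ is a coarse Poincar\'e duality group of dimension $n$ over $\bbF$.
\end{enumerate}
\end{thm}

A subcomplex of a complex of based free modules is \emph{finite} if it is generated, as a module, by finitely many of the basis elements. The countable dimension of $H^n(G,\bbF G)$ enters only through the next lemma, which is proved in Appendix~\ref{sec:limits}.

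\begin{lem}\label{lem:finite}
Let $P_\bullet$ be a free resolution of $\bbF$ with a countable basis in each degree. If $H^n(G,\bbF G)$ has countable dimension, then each of its non-zero elements has non-zero restriction to $H^n(K_\bullet^*)$ for some finite subcomplex $K_\bullet\leq P_\bullet$ with $K_k=0$ for $k>n$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build a free resolution $P_\bullet$ of $\bbF$ as follows. Start with the augmentation $P_0=\bbF G\to\bbF$. Let $P_{k+1}$ be free on a countable generating set of the kernel of the preceding map, \emph{chosen to be finite whenever this is possible}. Countable generating sets exist because, inductively, $P_k$ has countable dimension.

Fix a non-zero $\alpha\in V$ and a subcomplex $K_\bullet$ for $\alpha$ as in Lemma~\ref{lem:finite}. Set $C_\bullet\coloneqq P^{n-\bullet}$ and $L_\bullet\coloneqq K^{n-\bullet}$, and let $\rho:C_\bullet\to L_\bullet$ be the restriction map, which is equivariant. Then:
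\begin{itemize}
\item $H_k(C_\bullet)=0$ for $k>0$, and $\alpha\in V\leq H_0(C_\bullet)$;
\item $L_\bullet$ consists of finitely generated free modules and vanishes in negative degrees;
\item $\rho_*\alpha\in H_0(L_\bullet)$ is non-zero.
\end{itemize}

\medskip\noindent\textbf{Step 1: The duality maps.}\\
The linear map $H_0(P_\bullet)=\bbF\to H_0(C_\bullet)$ with $1\mapsto\alpha$ is coarsely equivariant, since it takes values in $V$. Choose a linear functional $\tau:H_0(L_\bullet)\to\bbF=H_0(P_\bullet)$ with $\tau(\rho_*\alpha)=1$. This too is coarsely equivariant, since its target is finite-dimensional. By Proposition~\ref{prop:comparison}, these two maps are induced by coarsely equivariant chain maps $f:P_\bullet\to C_\bullet$ and $t:L_\bullet\to P_\bullet$.

Put $\bar f\coloneqq t\rho:C_\bullet\to P_\bullet$. Then $\bar ff$ induces the identity on $H_0(P_\bullet)$, so the uniqueness in Proposition~\ref{prop:comparison} gives a coarsely equivariant $h$ with
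\begin{equation}\label{eqn:homotopy}
\id=\bar ff+h\partial+\partial h\qquad\text{on }P_\bullet.
\end{equation}

\medskip\noindent\textbf{Step 2: Every $P_k$ is finitely generated.}\\
This holds for $P_0$; suppose it holds for $P_k$. By Lemma~\ref{lem:ce}(\ref{item:image}), some finitely generated submodule $N\leq P_{k+1}$ contains both $t(L_{k+1})$ and $h(P_k)$. For $x\in P_{k+1}$, equation~\eqref{eqn:homotopy} gives
\begin{equation}\label{eqn:fg}
\partial x=\partial\bigl(t(\rho fx)+h(\partial x)\bigr)\in\partial N.
\end{equation}
Hence $\partial P_{k+1}=\partial N$ is finitely generated, and so is $P_{k+1}$ by our choice of resolution. This proves~(\ref{item:fp}).

\medskip\noindent\textbf{Step 3: Transposing.}\\
We now know that $P_\bullet$ and $C_\bullet$ consist of finitely generated free modules. By Lemma~\ref{lem:ce}(\ref{item:fd}), the coarsely equivariant maps between these modules are the finite displacement maps, and so they can be transposed. Transposition interchanges $P_k$ with $C_{n-k}$, and the boundary maps of $P_\bullet$ with those of $C_\bullet$. We thus obtain coarsely equivariant chain maps $f^*:P_\bullet\to C_\bullet$ and $\bar f^*:C_\bullet\to P_\bullet$, and the transpose of~\eqref{eqn:homotopy} says that
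\[
f^*\bar f^*\simeq\id\qquad\text{on }C_\bullet.
\]
In particular, $f^*$ maps $H_k(P_\bullet)$ onto $H_k(C_\bullet)=H^{n-k}(G,\bbF G)$ for every $k\in\bbZ$. Since $P_\bullet$ resolves $\bbF$ and $\alpha\neq0$, this proves~(\ref{item:dim}).

It follows that $f^*$ induces $1\mapsto c\alpha$ on $H_0$ for some $c\in\bbF$, so $f^*\simeq cf$ by Proposition~\ref{prop:comparison}. Thus $u\coloneqq c\bar f^*$ satisfies $fu\simeq\id$. Since $\bar ff\simeq\id$, we get
\[
f\bar f\simeq f\bar ffu\simeq fu\simeq\id.
\]
So $f$ and $\bar f$ are homotopy inverses, with all maps and homotopies of finite displacement in each degree. Lemma~\ref{lem:definition} gives~(\ref{item:pd}).
\end{proof}

\begin{rem}
The hypothesis of countable dimension cannot be dropped. Let $G$ be a strictly increasing union of finite groups $G_i$, so that $H^0(G,\bbF G)=0$. Let $v:G\to\bbF$ be a function whose value at $x$ depends only on $\min\{i\mid x\in G_i\}$. The left and right translates of $v$ by an element of $G_i$ agree with $v$ outside $G_i$. Hence $g\mapsto gv-v$ represents a $G$-fixed class in $H^1(G,\bbF G)$, which vanishes only if $v$ is constant outside a finite set. These classes span an infinite-dimensional space.
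\end{rem}

\section{An equivariant proof of the dimension formula}\label{sec:equivariant}
\emph{We give a second proof of Theorem~\ref{thm:main}(\ref{item:dim}), and hence of parts (1) and (3) of Theorem~\ref{thm:intro}. It uses Lemma~\ref{lem:finite}, but neither Section~\ref{sec:ce} nor the metric on $G$. All maps between modules in this section are equivariant.}
\vspace{.3cm}

\begin{proof}[Second proof of Theorem~\ref{thm:main}(\ref{item:dim})]
Passing to a submodule, we may assume that $V$ is simple. Choose $P_\bullet$, $\alpha$, $K_\bullet$ and $\rho:C_\bullet\to L_\bullet$ as we did before Step 1, and put $D\coloneqq H_0(L_\bullet)$. The map $j:V\to D$ induced by $\rho$ is non-zero, and therefore injective. We examine
\[
j^*:\Ext^k_{\bbF G}(D,\bbF G)\to\Ext^k_{\bbF G}(V,\bbF G)
\]
in two ways.

First, \emph{$j^*$ factors through $H_{n-k}(P_\bullet)$}. Take free resolutions $Q_\bullet$ of $V$ and $R_\bullet$ of $D$. The ordinary comparison lemma gives chain maps $Q_\bullet\to C_\bullet$ and $L_\bullet\to R_\bullet$ inducing the inclusion of $V$ and the identity of $D$ on $H_0$. So $j^*$ is induced by the dual of $Q_\bullet\to C_\bullet\xrightarrow{\rho}L_\bullet\to R_\bullet$. The dual of $\rho$ is the double dual of the inclusion $K_{n-\bullet}\to P_{n-\bullet}$. As $K_\bullet$ is finite, naturality of the evaluation map factors this as
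\[
K_{n-\bullet}^{**}\cong K_{n-\bullet}\to P_{n-\bullet}\to P_{n-\bullet}^{**},
\]
which proves the claim.

Second, \emph{$j^*$ is surjective}. For any module $M$, the free resolution $P_\bullet\otimes_\bbF M$ of $M$ gives a natural isomorphism
\[
\Ext^k_{\bbF G}(M,\bbF G)\cong H^k(G,\Hom_\bbF(M,\bbF G)),
\]
where $G$ acts diagonally. The module $\Hom_\bbF(V,\bbF G)\cong\Hom_\bbF(V,\bbF)\otimes_\bbF\bbF G$ is free of rank $\dim V$. Hence the surjection $\Hom_\bbF(D,\bbF G)\to\Hom_\bbF(V,\bbF G)$ splits. So $j^*$ is onto, and its target is isomorphic to $H^k(G,\bbF G)^{\dim V}$.

Together these show that
\[
\dim V\cdot\dim H^k(G,\bbF G)\leq\dim H_{n-k}(P_\bullet).
\]
The right-hand side is $1$ if $k=n$, and $0$ otherwise.
\end{proof}

\appendix

\section{Derived limits and finite subcomplexes}\label{sec:limits}
\emph{We prove Lemma~\ref{lem:finite}.}
\vspace{.3cm}

We use three standard facts about inverse sequences~\cite[\S3.5]{Wei94}. A short exact sequence of inverse sequences gives a six-term exact sequence in $\varprojlim$ and $\varprojlim^1$. Next, $\varprojlim^1M_i=0$ under the Mittag-Leffler condition, namely that for each $j$ the images of $M_i\to M_j$ are eventually constant. Finally, an inverse sequence of cochain complexes $A_i^\bullet$ with surjective bonding maps has a Milnor exact sequence
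\[
0\to\varprojlim{}^1H^{n-1}(A_i^\bullet)\to H^n(\varprojlim A_i^\bullet)\to\varprojlim H^n(A_i^\bullet)\to0.
\]

The following linear version of an observation of Gray~\cite{Gra66} also appears in~\cite[Appendix A]{Mar24}.

\begin{lem}\label{lem:gray}
Let $\{M_i\}$ be an inverse sequence of vector spaces of countable dimension. If $\varprojlim^1M_i$ has countable dimension, then it is zero.
\end{lem}

\begin{proof}
Fix $j$, and let $U_i\coloneqq\im(M_i\to M_j)$ for $i\geq j$. The six-term sequence shows that $\varprojlim^1U_i$ is a quotient of $\varprojlim^1M_i$, and that
\[
M_j\to\varprojlim M_j/U_i\to\varprojlim{}^1U_i
\]
is exact. So the middle term has countable dimension. Choosing complements identifies it with $\prod_{i\geq j}U_i/U_{i+1}$. Since $\bbF^\bbN$ has uncountable dimension, only finitely many factors are non-zero. This is the Mittag-Leffler condition.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:finite}]
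By induction on degree, every basis element lies in a finite subcomplex. Thus $P_\bullet$ is the union of an increasing sequence of finite subcomplexes $K(i)$, and $P_\bullet^*=\varprojlim K(i)^*$ with surjective bonding maps. The spaces $M_i\coloneqq H^{n-1}(K(i)^*)$ have countable dimension. The Milnor sequence embeds $\varprojlim^1M_i$ in $H^n(G,\bbF G)$, so $\varprojlim^1M_i=0$ by Lemma~\ref{lem:gray}. By the same sequence, a non-zero class in $H^n(G,\bbF G)$ remains non-zero in some $H^n(K(i)^*)$. Deleting the terms of $K(i)$ in degrees above $n$ does not change the $n$-coboundaries, and gives the required $K_\bullet$.
\end{proof}

\end{document}
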